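\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ay}{\mathcal{A}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\HH}{H\!H}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\fie}{\varphi}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Exceptional collections of line bundles on\\
Campedelli, tertiary Burniat and Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
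\maketitle

\begin{abstract}
We construct exceptional collections of line bundles of maximal length on the Burniat surface with $K^2=2$, on the general Campedelli surface with fundamental group $(\ZZ/2)^3$, on every Burniat surface with $K^2=3$, and on every Inoue surface with $K^2=7$. In each case the algebra of derived endomorphisms is formal, and the quasiphantom category has the same Hochschild cohomology as the surface in degrees at most two. This extends a theorem of Coughlan to all Burniat surfaces, and supplies the two missing values $K^2=2,7$. We also answer a question of Coughlan, by showing that the subcategory generated by such a collection can vary in a family of surfaces.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An exceptional collection on a minimal complex surface $X$ of general type with $p_g=0$ has length at most $12-K_X^2$, and $1\le K_X^2\le9$. Collections of line bundles of this length are known on Godeaux and Barlow surfaces with $K^2=1$ \cite{BBS,BBKS}, on Burniat and Kulikov surfaces with $3\le K^2\le6$ \cite{AO,Co}, on quotients of products of curves with $K^2=8$ \cite{GS,L1,L2,LS,KKL}, and on some fake projective planes \cite{GKMS,Fa}. To our knowledge, there has been no example with $K^2=2$ or $K^2=7$.

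A collection $\EE$ of maximal length gives a semiorthogonal decomposition
\[D^b(X)=\langle\eE,\Ay\rangle,\]
where $\eE$ is generated by $\EE$ and the Hochschild homology of $\Ay$ vanishes. Bloch's conjecture holds for the Burniat, Campedelli and Inoue surfaces below \cite{IM,Ba}, so $K_0(\Ay)$ is finite and $\Ay$ is a quasiphantom category.

The main theorem of Coughlan \cite[Theorem 1.3]{Co} concerns certain families of abelian covers of del Pezzo surfaces. It says that $\EE$ exists, that $\eE$ is constant in the family, and that $\HH^k(X)\cong\HH^k(\Ay)$ for $k\le2$. All three statements are obtained there for families with $K^2=4,5,6,8$. Three problems are left open in \cite[\S1, \S5]{Co}: to find $\EE$ on the Burniat--Campedelli surface, which is the Burniat surface with $K^2=2$; to compute $\HH^*(\Ay)$ on the tertiary Burniat surfaces, which have $K^2=3$; and to decide whether $\eE$ is constant in families for every choice of $\EE$. Our first result extends the theorem to these two kinds of Burniat surfaces, and to Inoue's surfaces.

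\begin{thm}\label{thm!main}
Let $X$ be one of the following:
\begin{enumerate}
\item[(a)] the Burniat--Campedelli surface, or a general member of the $6$-dimensional family of Campedelli surfaces with $\pi_1=(\ZZ/2)^3$, so that $K_X^2=2$;
\item[(b)] any tertiary Burniat surface, so that $K_X^2=3$;
\item[(c)] any Inoue surface with $p_g=0$ and $K_X^2=7$.
\end{enumerate}
Then $X$ has an exceptional collection of $12-K_X^2$ line bundles whose $A_\infty$-algebra is formal, and for which the restriction map $\HH^k(X)\to\HH^k(\Ay)$ is bijective for $k\le2$ and injective for $k=3$. The category $\eE$ is constant on a dense open subset of the family (a), and on the whole of each of the families (b) and (c).
\end{thm}

Together with the results quoted above, this completes the range of $K^2$.

\begin{cor}
Every Burniat surface has an exceptional collection of line bundles of maximal length with $\HH^k(\Ay)\cong\HH^k(X)$ for $k\le2$. For each $d=1,\dots,9$, some minimal surface of general type with $p_g=0$ and $K^2=d$ has an exceptional collection of line bundles of maximal length.
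\end{cor}

The third problem has a negative answer. We use the $2$-dimensional family of surfaces $(C\times C')/(\ZZ/3)^2$ with $p_g=0$ and $K^2=8$, where $C$ and $C'$ are curves of genus $4$. These surfaces are abelian covers of $\PP^1\times\PP^1$, and Lee \cite{L1} found collections on them for which $\eE$ is constant.

\begin{thm}\label{thm!vary}
Each surface in this family has an exceptional collection of four line bundles with the following properties. The map $\HH^k(X)\to\HH^k(\Ay)$ is bijective for $k\le2$, but the $\Ext$-algebra of the collection determines the four branch points of $C\to\PP^1$ up to projective equivalence. Uncountably many inequivalent categories $\eE$ occur in the family.
\end{thm}

The method of \cite{Co} requires the ramification curves to generate the Picard lattice. On the Burniat--Campedelli surface, they generate a sublattice of index two. We show that the other coset contains no effective divisor $D$ with $K\cdot D\le2$. If we place five line bundles in each coset, then almost all of the vanishing between the two halves is automatic. For $K^2=3$, we use a cyclic symmetry to reduce the calculation to three line bundles and their translates. An Inoue surface is covered by a hypersurface in a product of three curves, and there most of the vanishing comes from nontrivial line bundles of degree zero on the two elliptic factors.

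Several techniques are taken from earlier work. Twisting a numerical collection by torsion goes back to \cite{BBS}, restriction to the elliptic curves on a Burniat surface to \cite{AO}, and the use of the equivariant K\"unneth formula to \cite{GS}. Numerically, our collections are modelled on those of rational surfaces, as in \cite{HP,AO,Co}. The Hochschild cohomology is computed by means of Kuznetsov's heights \cite{Ku}.

Section \ref{sec!prelim} reduces Theorem \ref{thm!main} to vanishing statements, and Section \ref{sec!burniat} describes divisors of small degree on the Burniat surfaces. Cases (a), (b) and (c) are proved in Sections \ref{sec!two}, \ref{sec!three} and \ref{sec!seven}, and Theorem \ref{thm!vary} in Section \ref{sec!vary}.

\begin{rmk}
The proofs do not use a computer. We do not decide whether every minimal surface of general type with $p_g=0$ has an exceptional collection of maximal length. In case (a), our argument leaves out a proper closed subset of the moduli space.
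\end{rmk}

\section{Preliminaries}\label{sec!prelim}

Throughout, $X$ is a minimal complex surface of general type with $p_g=q=0$ and canonical bundle $K$. We write line bundles additively, and call $K\cdot D$ the \emph{degree} of $D$. A line bundle is \emph{acyclic} if all of its cohomology vanishes. By Riemann--Roch, $\chi(D)=0$ means $D^2=K\cdot D-2$. In that case $D$ is acyclic if and only if neither $D$ nor $K-D$ is effective.

\subsection{Heights and formality}

We describe a collection $\EE=(\Oh(-\La_0),\dots,\Oh(-\La_{n-1}))$ by listing the $\La_a$, and we set $\La_{a+n}=\La_a+K$. The \emph{steps} of $\EE$ are the differences $\La_b-\La_a$ with $0<b-a<n$. They come in \emph{complementary} pairs $D$, $K-D$. The collection is exceptional if and only if all steps are acyclic, and by Serre duality it is enough to test one step from each pair.

For $0\le a<b\le n-1$, put
\[\Ext^k(a,b)=\Ext^k(\Oh(-\La_a),\Oh(-\La_b))=H^k(\La_a-\La_b),\]
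and draw an \emph{arrow} $a\to b$ if $\Ext^1(a,b)\ne0$. The next proposition summarises arguments of \cite{Ku,AO,GS,Co}.

\begin{prop}\label{prop!criterion}
Suppose that $\EE$ is exceptional and that $H^0(-D)=0$ for every step $D$.
\begin{enumerate}
\item[(1)] If $H^1(\La_b-\La_a-K)=0$ whenever a chain of arrows leads from $a$ to $b$, then $\HH^k(X)\to\HH^k(\Ay)$ is bijective for $k\le2$ and injective for $k=3$.
\item[(2)] If there is no chain of three arrows, then the $A_\infty$-algebra of $\EE$ is formal. The category $\eE$ is determined by the spaces $\Ext^k(a,b)$ and the products $\Ext^1(a,b)\otimes\Ext^1(b,c)\to\Ext^2(a,c)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $e(D)=\inf\{k:H^k(-D)\ne0\}$. The pseudoheight $ph$ of $\EE$ is the minimum of
\[e(\La_{a_1}-\La_{a_0})+\dots+e(\La_{a_p}-\La_{a_{p-1}})+e(K+\La_{a_0}-\La_{a_p})-p+2\]
over all $0\le a_0<\dots<a_p\le n-1$. By \cite{Ku}, the restriction map is bijective for $k\le ph-2$ and injective for $k=ph-1$. Each of the $p+1$ values of $e$ is at least $1$. One of them is at least $2$, by hypothesis if $p>0$, and because $H^1(-K)=0$ if $p=0$. Hence $ph\ge4$.

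(2) Choose a strictly unital minimal model \cite[Lemma 2.1]{Se}. For $k\ge3$, any $k$ composable nonzero morphisms of positive degree include one of degree $2$. Their product $m_k$ then has degree at least $(k+1)+(2-k)=3$, so it is zero. Similarly, $m_2$ vanishes on a pair of morphisms of positive degree unless both have degree $1$. Finally, the $A_\infty$-algebra determines $\eE$ by \cite{BK,Ke}.
\end{proof}

\subsection{Calculating cohomology}

\begin{lemma}\label{lem!tools}
\begin{enumerate}
\item[(1)] Let $N$ be a $(-2)$-curve with $|D\cdot N|\le1$, and let $D'=D+(D\cdot N)N$ be the reflection of $D$ in $N$. Then $h^k(mK\pm D)=h^k(mK\pm D')$ for all $k$ and $m$.
\item[(2)] Let $C$ be a reduced connected curve, and let $\tau$ be a torsion line bundle with $H^1(\tau)=0$. If $\tau=0$, or if $\tau|_C$ is nontrivial, then $H^1(\tau-C)=0$.
\item[(3)] If $\chi(D)=0$ and $H^0(-D)=0$, then $h^1(-D)=h^0(K+D)-K\cdot D$.
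\end{enumerate}
\end{lemma}

\begin{proof}
If $B\cdot N=-1$, then $B|_N$ is acyclic, so $B$ and $B-N$ have the same cohomology. Since $K\cdot N=0$, this gives (1). Part (2) follows from the sequence $0\to\tau-C\to\tau\to\tau|_C\to0$. Part (3) is Serre duality together with $\chi(-D)=K\cdot D$.
\end{proof}

\section{Burniat surfaces and effective divisors}\label{sec!burniat}

\subsection{The configurations with $K^2=3$ and $K^2=2$}

We follow the construction in \cite{BC1}. The indices $i,j,k$ are read modulo $3$, and $\{i,j,k\}=\{1,2,3\}$. Let $P_1,P_2,P_3$ be the coordinate points of $\PP^2$, and let $\ol S_i$ be the side $P_jP_k$. Take two further lines $\ol M_i,\ol N_i$ through each $P_i$, in such a way that $\ol M_i,\ol N_j,\ol N_k$ meet in a point $O_i$. In the Burniat--Campedelli case, $\ol M_1,\ol M_2,\ol M_3$ also meet in a point $O_0$. In the tertiary case they do not.

Let $Y$ be the blow up of all the points $P_i$ and $O_p$. Write $h$ for the class of a line, $\ol E_i$ for the curve over $P_i$ and $e_i$ for its class, and $q_p$ for the curve over $O_p$ or its class. The strict transforms of the nine lines have classes
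\[\ol S_i=h-e_j-e_k,\qquad\ol N_i=h-e_i-q_j-q_k,\qquad\ol M_i=h-e_i-q_i-q_0.\]
Here and below, terms involving $O_0$ are omitted in the tertiary case. The Burniat surface is the $(\ZZ/2)^2$-cover $\fie\colon X\to Y$ with branch divisors
\[\Delta_i=\ol M_i+\ol N_i+\ol E_{i-1}+\ol S_{i-1}.\]
Its fundamental group is finite, and $T=\Tors X\cong(\ZZ/2)^3$ \cite{BC1}. Thus $H^1(\tau)=0$ for all $\tau\in T$, and $h^0(K+\tau)=1$ for $\tau\ne0$.

Let $E_i,S_i,M_i,N_i$ be the reduced preimages of the branch curves, and put $U_p=\fie^*q_p$. The $E_i$ and $S_i$ are elliptic curves with self-intersection $-1$, the $N_i$ are disjoint $(-2)$-curves, and the $U_p$ are smooth rational curves with self-intersection $-4$. The $M_i$ are elliptic with self-intersection $-1$ if $K^2=3$, and are $(-2)$-curves if $K^2=2$.

The isometry $\frac12\fie^*$ identifies $\Pic Y\otimes\QQ$ with $\Pic X\otimes\QQ$. We call the image in $\Pic Y\otimes\QQ$ of a line bundle on $X$ its \emph{class}. Each ramification curve has the class of the corresponding branch curve, $U_p$ has class $2q_p$, and $K$ has class $\kappa=-K_Y$. Let $\Pi\subset\Pic X$ be generated by $\fie^*\Pic Y$ and the twelve ramification curves.

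\subsection{Torsion line bundles}

Define
\[t_k=(E_i+S_j)-(E_j+S_i),\qquad\theta=M_1+M_2+M_3+U_0-K.\]
These have class zero, so they lie in $T$, and their signs do not matter. We have $t_1+t_2+t_3=0$, and we put $T_0=\{0,t_1,t_2,t_3\}$.

\begin{lemma}\label{lem!para}
The seven nonzero elements of $T$ are $\theta$, $t_i$ and $\theta+t_i$. The unique curves in the systems $|K+\tau|$ are given by
\begin{align*}
K+\theta&=M_1+M_2+M_3+U_0,\\
K+t_{i+1}&=M_i+N_i+E_i+S_i,\\
K+\theta+t_{i-1}&=M_i+N_j+N_k+U_i.
\end{align*}
\end{lemma}

\begin{proof}
The two sides of each equation have the same class. Since $\Pic Y$ is torsion free, it suffices to compare them modulo $\fie^*\Pic Y$. In this quotient, twice a ramification curve is zero. Moreover, if $R_i$ is the reduced preimage of $\Delta_i$, then $R_i+R_j\in\fie^*\Pic Y$ and $K=\fie^*K_Y+R_1+R_2+R_3$. Hence $K\equiv R_i=M_i+N_i+E_{i-1}+S_{i-1}$ for every $i$, which gives the equations. The seven curves are distinct, $h^0(K+\tau)\le1$ and $h^0(K)=0$. So the seven twists are distinct and nonzero.
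\end{proof}

\begin{lemma}\label{lem!restrict}
The only nonzero element of $T$ which is trivial on $E_i$ is $t_{i-1}$, and the same holds for $S_i$. If $K^2=3$, then $t_j$, $t_k$ and $\theta+t_i$ are nontrivial on $M_i$.
\end{lemma}

\begin{proof}
Distinct points on an elliptic curve are not linearly equivalent. Let $C$ be $E_i$ or $S_i$. The curves in $|K+\theta|$ and $|K+\theta+t_{i-1}|$ both cut out the point $C\cap M_i$, so $t_{i-1}|_C$ is trivial. The curve in $|K+\theta+t_i|$ cuts out $C\cap N_i$, and the curve in $|K+t_{i-1}|$ cuts out $C\cap(E_{i+1}\cup S_{i+1})$. These three points are distinct, so the image of $T$ in $\Pic C$ has order $4$.

The divisors $E_i+S_k$ and $E_k+S_i$ differ by $t_j$ and meet $M_i$ in different points. The curves in $|K+t_{i-1}|$ and $|K+\theta+t_{i+1}|$ differ by $\theta+t_i$, and cut out the distinct points $M_i\cap M_{i+1}$ and $M_i\cap M_{i-1}$.
\end{proof}

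\begin{lemma}\label{lem!elliptic}
Let $C$ be $E_i$ or $S_i$, and suppose that $\tau=t_i$ or $\tau\in T\setminus T_0$. Then $D=C+\tau$ is acyclic and $H^1(-D)=0$. If $K^2=3$, the same holds for $C=M_i$ and $\tau=\theta+t_i$.
\end{lemma}

\begin{proof}
We have $\chi(D)=0$. Since $D\cdot C<0$ and $\tau\ne0$, the bundle $D$ is not effective. Neither is $K-D$, because $C$ is not a component of the curve in $|K+\tau|$. Lemmas \ref{lem!restrict} and \ref{lem!tools}(2) give $H^1(-D)=0$.
\end{proof}

\subsection{Effective divisors of small degree}

For $K^2=3$, the following is a special case of \cite[Theorem 1.2]{Co}. We give a short proof which also covers $K^2=2$.

\begin{lemma}\label{lem!effective}
Every effective $D\in\Pi$ of degree at most $3$ is linearly equivalent to a nonnegative combination of the curves $E_i,S_i,M_i,N_i,U_p$.
\end{lemma}

\begin{proof}
The bundle $D$ is linearised for the Galois group, so $|D|$ has an invariant member. This is a sum of ramification curves and $\fie^*B$, with $B$ effective and $2\kappa\cdot B\le3$. Suppose that a component $\ol C$ of $B$ is neither a branch curve nor one of the $q_p$. Now $\kappa\cdot\ol C\le1$, and $\kappa$ is the sum of $2q_p$ and the three lines through $O_p$. Hence $\ol C\cdot q_p=0$ for every $p$, and so $\sum_i(h-e_i)\cdot\ol C\le1$. Thus $\ol C$ is contracted by two of the pencils $|h-e_i|$. Then it is a side of the triangle, a contradiction.
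\end{proof}

Such a combination with class $dh-\sum m_ie_i-\sum\mu_pq_p$ amounts to a choice of $d$ of the nine lines, with repetition allowed. They must pass at least $m_i$ times through $P_i$, and $\mu_p+2r_p$ times through $O_p$ for some $r_p\ge0$. We only need $d\le2$. For example, the effective line bundles of class $h-e_i$ are
\begin{equation}\label{eqn!pencil}
E_j+S_k\qquad\text{and}\qquad E_k+S_j=E_j+S_k+t_i.
\end{equation}

\section{The Burniat--Campedelli surface with $K^2=2$}\label{sec!two}

\subsection{The Picard lattice}

The classes of elements of $\Pi$ form the sublattice
\[L=\{x\in\Pic Y: x\cdot(q_0+q_1+q_2+q_3)\text{ is even}\}\]
of index two in $\Pic Y$. Put $\sigma=\frac12(q_1+q_2+q_3-q_0)$.

\begin{lemma}\label{lem!lattice}
The lattice $\Pic X/{\Tors X}$ is $L+\ZZ\sigma$.
\end{lemma}

\begin{proof}
This lattice is unimodular of rank $8$, since $p_g=0$. It is therefore generated by $L$ and one of $q_0$, $\frac12\sum q_p$, $\sigma$, which represent the nonzero elements of $L^\vee/L$. The class $x=\frac12\sum q_p$ is impossible, because $x^2+\kappa\cdot x=1$ is odd. To exclude $q_0$, we apply the same parity test on a quotient of $X$. This is a version of Arnold's lemma on involutions of $4$-manifolds.

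Choose coordinates $x_i$ in which the $O_p$ are the points $(\pm1:\pm1:\pm1)$. The Cremona map $x_i\mapsto1/x_i$ induces an involution $\iota$ of $Y$, whose fixed locus is the union of the four curves $q_p$. Set
\[u_i=x_{i+1}/x_{i-1},\qquad r_i=u_i\,\frac{u_i-u_i^{-1}}{u_{i+1}-u_{i+1}^{-1}}.\]
The divisor of $r_i$ is congruent to $\Delta_i+\Delta_{i+1}$ modulo $2$, so $X$ is the normalisation of $Y$ in $\CC(Y)(\sqrt{r_1},\sqrt{r_2})$. Since $\iota^*u_i=1/u_i$ and $\iota^*r_i=r_i/u_i^2$, the rule $\sqrt{r_i}\mapsto\sqrt{r_i}/u_i$ for $i=1,2$ lifts $\iota$ to an involution $g$ of $X$. The divisorial part $R$ of its fixed locus is a sum of some of the $U_p$.

Suppose that a line bundle $D$ has class $q_0$. Then so does $g^*D$, because $g$ preserves $U_0$. The natural linearisation of $D+g^*D$ is trivial at the fixed points, so this bundle descends to a line bundle $B$ on $X/g$. We find
\[B^2=-2,\qquad K_{X/g}\cdot B=(K-R)\cdot D=1-R\cdot D,\]
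and $R\cdot D$ is even. Since $X/g$ has only nodes, this contradicts Riemann--Roch on its minimal resolution.
\end{proof}

\begin{lemma}\label{lem!odd}
An effective divisor whose class is not in $L$ has degree at least $3$.
\end{lemma}

\begin{proof}
Some irreducible component $C$ has class in $\sigma+L$, and $C$ is none of the curves $M_i,N_i,U_p$. The four numbers $\sigma\cdot U_p$ are $1,-1,-1,-1$. Hence the four numbers $C\cdot U_p$ are odd and positive, and their sum is $2$ modulo $4$. One of them is therefore at least $3$. By Lemma \ref{lem!para}, $K\cdot C\ge C\cdot U_p$ for each $p$.
\end{proof}

\subsection{Five line bundles}

Let $f=2h-\sum q_p$. By Lemma \ref{lem!effective}, the effective line bundles of class $f$ are
\[F_i=M_i+N_i+2E_i=K+t_{i+1}+E_i-S_i.\]
They differ from one another by elements of $T_0$. Put $F=F_3+\theta$ and
\[\La_0=0,\quad\La_1=E_2+t_2,\quad\La_2=E_1+t_1,\quad\La_3=E_3+\theta+t_3,\quad\La_4=F.\]

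\begin{lemma}\label{lem!five}
Let $D=\La_b-\La_a$ with $0\le a<b\le4$. Then $D$ is acyclic, and neither $-D$ nor $D-K$ is effective. If $(a,b)\ne(1,2)$, then $H^1(-D)=0$. If $(a,b)=(1,2)$, then $H^1(D-K)=0$.
\end{lemma}

\begin{proof}
In every case $\chi(D)=0$. The classes of degree zero which occur among $\pm D$ and $\pm(K-D)$ are $e_i-e_j$ and $\pm(h-e_1-e_2-e_3)$. By Lemma \ref{lem!effective}, no bundle with one of these classes is effective. In particular, $-D$ and $D-K$ are never effective.

For $a=0$ and $b=1,2,3$, apply Lemma \ref{lem!elliptic}. For $a=1,2,3$ and $b=4$, we have $D=E_i+M_i+N_i+\tau$, with $\tau\notin T_0$ if $i=1,2$ and $\tau=t_3$ if $i=3$. Reflect in $M_i$ and $N_i$ and apply the same lemma.

The bundle $F$ differs from all the $F_i$, so it is not effective, and hence is acyclic. Moreover, $F-E_1=E_1+M_1+N_1+\tau$ with $\tau\notin T_0$, so $h^0(K+F-E_1)=1$ by Lemmas \ref{lem!elliptic} and \ref{lem!tools}. Since $K+F$ has degree $1$ on the elliptic curve $E_1$, we get $h^0(K+F)\le2$. Thus $H^1(-F)=0$.

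It remains to treat $1\le a<b\le3$. By Lemma \ref{lem!para},
\[K+E_j-E_i+\tau=M_i+N_i+(S_i+E_j+t_{i+1}+\tau),\]
and reflection in $M_i$ and $N_i$ leaves the term in brackets. By \eqref{eqn!pencil}, this is effective only if $t_{i+1}+\tau\in\{0,t_k\}$. If $b=3$, then $K\pm D$ both have this form with $\tau\notin T_0$, so $D$ and $-D$ are acyclic. If $(a,b)=(1,2)$, then $K-D$ reflects to $S_1+E_2+t_1$, which is not effective. Here $S_1+E_2$ is connected and $t_1|_{S_1}$ is nontrivial, so $H^1(D-K)=0$.
\end{proof}

\subsection{Ten line bundles}

Let $w$ be the product of the reflections in $N_1,N_2,N_3$. It fixes $F$ and sends $E_i$ to $E_i+N_i$. For a line bundle $\Sigma$ of class $\sigma$, we have $\Sigma\cdot N_i=1$, and $K-N_1-N_2-N_3$ has class $2\sigma$. Therefore the two bundles
\begin{equation}\label{eqn!cubic}
\Sigma+F\qquad\text{and}\qquad w(K-\Sigma+F)
\end{equation}
both have class $\sigma+f$, and degree zero on $E_1$. By Lemma \ref{lem!restrict}, each is trivial on $E_1$ for at most two of the eight choices of $\Sigma$. Fix $\Sigma$ so that both are nontrivial on $E_1$, and put
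\[\La_{5+a}=\Sigma+w(\La_a)\qquad(0\le a\le4).\]

\begin{prop}\label{prop!ten}
The sequence $\La_0,\dots,\La_9$ defines an exceptional collection satisfying all the hypotheses of Proposition \ref{prop!criterion}. The only possible arrows are $1\to2$, $4\to5$ and $6\to7$.
\end{prop}

\begin{proof}
For $a\le4$ we have $\La_a\cdot N_i\in\{0,1\}$. By Lemma \ref{lem!tools}(1), the conclusions of Lemma \ref{lem!five} carry over to $\La_5,\dots,\La_9$.

Now let $D=\La_b-\La_a$ with $a\le4<b$. The classes of these steps are listed below, with degrees in brackets and $e_j'=w(e_j)$. In this table $i=j$ is allowed.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c||l|l|l}
&b=5&b=6,7,8&b=9\\
\hline\hline
a=0&\sigma\quad(1)&\sigma+e_j'\quad(2)&\sigma+f\quad(3)\\
a=1,2,3&\sigma-e_i\quad(0)&\sigma+e_j'-e_i\quad(1)&\sigma+f-e_i\quad(2)\\
a=4&\sigma-f\quad(-1)&\sigma+e_j'-f\quad(0)&\sigma\quad(1)
\end{array}\]
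We have $\sigma^2=-1$, $\sigma\cdot f=\sigma\cdot e_j'=1$ and $\sigma\cdot e_i=e_i\cdot e_j'=0$, while $f$ is orthogonal to $f$, $e_i$ and $e_j'$. It follows that $\chi(D)=0$ in all cases.

None of these classes is in $L$. By Lemma \ref{lem!odd}, neither $-D$ nor $D-K$ is effective, and $D$ or $K-D$ can only be effective if it has degree $3$. Up to reflection, this leaves the two bundles \eqref{eqn!cubic}. A section of either must vanish on $E_1$, and the residual divisor would have degree $2$, contrary to Lemma \ref{lem!odd}. Thus the collection is exceptional.

Suppose that $D$ has degree $d\ge0$. The table shows that $D$ is orthogonal to at least $d$ of the disjoint elliptic curves $E_i$. Let $C$ be the sum of $d$ such curves. Then $h^0((K+D)|_C)=d$, and $K+D-C$ has degree $2$, so it is not effective. Hence $h^0(K+D)\le d$, and $H^1(-D)=0$ by Lemma \ref{lem!tools}(3). So $4\to5$ is the only possible arrow between the two halves. The same argument applies to the second bundle in \eqref{eqn!cubic}, and gives $H^1(\La_5-\La_4-K)=0$. No two of the three possible arrows are composable, so the proof is complete.
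\end{proof}

\begin{proof}[Proof of Theorem \ref{thm!main}(a)]
For the Burniat--Campedelli surface $X$, combine Propositions \ref{prop!ten} and \ref{prop!criterion}. The minimal surfaces with $p_g=0$, $K^2=2$ and $\pi_1=(\ZZ/2)^3$ have an irreducible moduli space of dimension $6$ \cite{Mi,MPR}. Take a smooth family of such surfaces, over an irreducible base, which contains $X$ and dominates the moduli space. Since $p_g=q=0$, the $\La_a$ extend over an \'etale neighbourhood of $X$ in the base. By semicontinuity, Proposition \ref{prop!ten} holds on an open neighbourhood. The dimensions of all $\Ext^k(a,b)$ are constant on a dense open subset, and there are no composable arrows. Thus $\eE$ is constant on that subset.
\end{proof}

\section{Tertiary Burniat surfaces with $K^2=3$}\label{sec!three}

\subsection{Coordinates and line bundles of degree one}

The bundle $H=S_i+E_j+E_k+t_i$ is independent of $i$. Put $Q_i=H-E_i-M_i$. Then $H,E_i,Q_i$ have classes $h,e_i,q_i$. Every line bundle is uniquely an integral combination of these plus an element of $T$, which we call its \emph{twist}. By Lemma \ref{lem!para}, the twists are as follows.
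\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c||c|c|c|c}
\text{bundle}&E_i,\ M_i,\ U_i&S_i&N_i&K\\
\hline
\text{twist}&0&t_i&\theta+t_{i-1}&\theta
\end{array}\]
Lemma \ref{lem!effective} gives all the effective twists of the classes that we need:
\begin{equation}\label{eqn!table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{class}&\text{lines}&\text{effective twists}\\
\hline\hline
h-e_i&S_j;\ S_k&t_j,\ t_k\\
2h-e_i-e_j-q_i&M_iS_i;\ M_iS_k&t_i,\ t_k\\
2h-e_2-q_1-q_3&N_2S_1;\ N_2S_2;\ N_2S_3&\theta,\ \theta+t_3,\ \theta+t_2\\
2h-e_1-q_1-q_2&M_1M_2;\ N_1N_2;\ N_3S_2;\ N_3S_3&0,\ t_2,\ \theta,\ \theta+t_1
\end{array}
\end{equation}

\begin{lemma}\label{lem!good}
Let $D$ be one of
\[E_i+t_i,\qquad S_i+\tau\ \ (\tau\notin T_0),\qquad M_i+\theta+t_i,\qquad Q_i+\tau\ \ (\tau\in T_0).\]
Then $D$ is acyclic and $H^1(-D)=H^1(D-K)=0$.
\end{lemma}

\begin{proof}
In the first three cases, Lemma \ref{lem!elliptic} leaves only $H^1(D-K)$ to consider. The bundle $K-D$ is respectively
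\[M_i+N_i+S_i+t_{i-1},\qquad M_i+N_i+E_i+(\tau+t_{i+1}),\qquad M_j+M_k+t_i.\]
Each is a reduced connected curve plus a torsion bundle. By Lemma \ref{lem!restrict}, the torsion bundle is nontrivial on $M_i$, $E_i$ and $M_j$ respectively, so Lemma \ref{lem!tools}(2) applies.

Let $D=Q_i+\tau$. It is not effective, because $D\cdot U_i<0$ and $D-U_i$ has negative degree. Reflecting $K-D$ in $N_j$ and $N_k$ gives $E_j+S_k+\tau'$ with $\tau'\notin T_0$. So $K-D$ is not effective by \eqref{eqn!table}, and $H^1(D-K)=0$ by Lemma \ref{lem!tools}(2). Finally, $K+D$ has degree $1$ on the elliptic curve $M_j$, and $K+D-M_j$ has class $2h-e_k-e_i-q_k$ and twist $\theta+\tau$. The latter bundle is not effective by \eqref{eqn!table}, so $h^0(K+D)\le1$ and $H^1(-D)=0$.
\end{proof}

\subsection{The exceptional collection}

Let $\rho$ be the automorphism of $\Pic X$ which fixes $H$ and $\theta$ and raises all indices by one. Define
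\[\La_0=E_3-Q_1,\qquad\La_1=0,\qquad\La_2=M_1-Q_2+\theta,\qquad\La_{a+3}=M_1+\theta+t_1+\rho(\La_a).\]
Then $\La_{a+9}=\La_a+K$, as required. We call $\La_{3m},\La_{3m+1},\La_{3m+2}$ a \emph{triple}; its members have degree $m$. All of our calculations remain valid when the indices are raised by one, so we need only make them for the first triple.

\begin{proof}[Proof of Theorem \ref{thm!main}(b)]
\emph{Steps of degree one and two.} The steps $\La_b-\La_a$ from the first triple to the second are as follows.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c||l|l|l}
&b=3&b=4&b=5\\
\hline\hline
a=0&Q_1+t_3+N_3&S_2+\theta+t_3&S_1+\theta+t_3+N_1\\
a=1&E_3+t_3+N_3&M_1+\theta+t_1&Q_3+t_3+N_1+N_2\\
a=2&E_1+t_1&Q_2+t_1&Q_1+N_2
\end{array}\]
Reflection removes the curves $N_i$ from each entry, and leaves a bundle from Lemma \ref{lem!good}. The steps of degree two are complementary to those of degree one. Hence all of these steps are acyclic, and no arrow joins different triples.

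\emph{Steps of degree zero and three.} The classes of $\La_1-\La_0$, $\La_2-\La_1$ and $\La_2-\La_0$ are
\[q_1-e_3,\qquad h-e_1-q_1-q_2,\qquad h-e_1-e_3-q_2.\]
They have $\chi=0$, and by Lemma \ref{lem!effective} neither they nor their negatives are effective. The complementary steps are given by
\begin{align*}
K+\La_0-\La_1-N_2&=M_1+M_2+E_2+t_1,\\
K+\La_1-\La_2&=M_3+E_3+S_1+t_1,\\
K+\La_0-\La_2&=N_2+S_2+E_1+E_3+\theta+t_3,
\end{align*}
where the first has been reflected in $N_2$. Their classes are $2h-e_1-q_1-q_2$, $2h-e_2-e_3-q_3$ and $2h-e_2-q_1-q_3$, and their twists are $t_1$, $0$ and $0$. By \eqref{eqn!table}, none is effective. Thus the collection is exceptional.

Each right hand side is a reduced connected curve plus a torsion bundle, which is nontrivial on $M_2$, $M_3$ and $S_2$ respectively. So $H^1(\La_b-\La_a-K)=0$ for $0\le a<b\le2$. All chains of arrows lie inside one triple, and both parts of Proposition \ref{prop!criterion} apply.

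\emph{The $\Ext$-groups.} It remains to show that the $\Ext$-algebra is independent of $X$. Between different triples there is only $\Ext^2$, whose dimension is given by Riemann--Roch. Inside the first triple we have
\begin{align}
K+\La_1-\La_0&=N_1+S_1+S_2+E_1,\notag\\
K+\La_2-\La_1&=N_1+N_3+M_1+E_3+S_1,\label{eqn!section}\\
K+\La_2-\La_0&=N_1+N_3+S_2+S_3+E_1.\notag
\end{align}
Adding $E_3$, $S_1$ and $E_1$ respectively gives $K+Q_1$, $K+S_3+N_3$ and $K+Q_1+t_2+N_3$. These have $h^0=1$ by Lemmas \ref{lem!good} and \ref{lem!tools}. Hence the three displayed bundles also have $h^0=1$, and $\Ext^1(a,b)$ and $\Ext^2(a,b)$ are $1$-dimensional for $0\le a<b\le2$.

\emph{The product.} We claim that $\Ext^1(0,1)\otimes\Ext^1(1,2)\to\Ext^2(0,2)$ is nonzero on every $X$. This determines the algebra. Let $Z=N_1+N_3+S_2+S_3+E_1$ and $B=K+\La_2$. By Serre duality, the claim says that the sequence
\[0\to\La_0\to B\to B|_Z\to0\]
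induces an injection $H^1(\La_0)\to H^1(B)$. Since $h^0(\La_0)=0$ and $h^0(B)=1$, it suffices to prove that $h^0(B|_Z)\le1$.

The degrees of $B$ on $N_1,N_3,S_2,S_3,E_1$ are $-1,-1,1,1,2$. So a section of $B|_Z$ vanishes on $N_1$ and $N_3$. Its restriction to $E_1$ vanishes at $E_1\cap N_1$, and therefore lies in a $1$-dimensional space. By \eqref{eqn!section}, the restrictions of $B$ to $S_2$ and $S_3$ are given by the points $S_2\cap E_3$ and $S_3\cap N_3$. These differ from $S_2\cap E_1$ and $S_3\cap E_1$, so a section which vanishes on $E_1$ also vanishes on $S_2$ and $S_3$. This proves the claim.
\end{proof}

\section{Inoue surfaces with $K^2=7$}\label{sec!seven}

\subsection{The construction}

We recall the description in \cite{In,BC2}. For $i=1,\dots,4$, let $A_i=\CC/(\ZZ+\tau_i\ZZ)$ be an elliptic curve with coordinate $z_i$. A suitable multiple $\ell_i\colon A_i\to\PP^1$ of the Legendre function has degree $2$ and satisfies
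\[\ell_i(-z)=\ell_i(z),\qquad\ell_i(z+\tfrac12)=-\ell_i(z),\qquad\ell_i(z+\tfrac{\tau_i}2)=1/\ell_i(z).\]
Let $C=\{\ell_3\ell_4=1\}\subset A_3\times A_4$, and let
\[Z=\{\ell_1\ell_2\ell_3=1\}\subset W=A_1\times A_2\times C.\]
These are preserved by the group $G=(\ZZ/2)^5$ whose generators send $(z_1,\dots,z_4)$ to
\begin{align*}
g_1&\colon(-z_1+\tfrac12,\ z_2+\tfrac12,\ z_3,\ z_4),&
g_2&\colon(z_1,\ -z_2+\tfrac12,\ z_3+\tfrac12,\ -z_4+\tfrac12),\\
g_3&\colon(z_1+\tfrac12,\ z_2,\ -z_3+\tfrac12,\ -z_4+\tfrac12),&
g_4&\colon(z_1,\ z_2,\ -z_3,\ -z_4),\\
g_5&\colon(z_1+\tfrac{\tau_1}2,\ \dots,\ z_4+\tfrac{\tau_4}2).
\end{align*}
An Inoue surface is a quotient $X=Z/G$, where $C$ and $Z$ are smooth and $G$ acts freely on $Z$. The curve $C$ has genus $5$, and
\begin{equation}\label{eqn!push}
(\ell_3)_*\Oh_C=\Oh\oplus\Oh(-2)^{\oplus2}\oplus\Oh(-4),
\end{equation}
where $\Oh(-2)^{\oplus2}$ is the part on which $g_4$ acts by $-1$.

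Write characters of $G$ additively, in the basis $\ga_1,\dots,\ga_5$ dual to the $g_i$. The action on $A_i$ is $z\mapsto(-1)^{s_i}z+\frac12(x_i+y\tau_i)$, where $y=\ga_5$ and
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c||c|c|c|c}
i&1&2&3&4\\
\hline\hline
s_i&\ga_1&\ga_2&\ga_3+\ga_4&\ga_2+\ga_3+\ga_4\\
x_i&\ga_1+\ga_3&\ga_1+\ga_2&\ga_2+\ga_3&\ga_2+\ga_3
\end{array}\]
A $G$-linearised line bundle $D$ on $W$ defines a line bundle on $X$, for which we use the same symbol. Its cohomology is the invariant part of $H^*(Z,D)$, which we calculate from the K\"unneth formula and
\begin{equation}\label{eqn!koszul}
0\to D-Z\to D\to D|_Z\to0.
\end{equation}

\subsection{Acyclic line bundles}

Let $T_i=\ell_i^*T_{\PP^1}$, with its natural linearisation, and let $\eta_i=\Oh_{A_i}([\frac12]-[0])$. Define
\begin{gather*}
\Gamma_1=Z-T_1+\ga_1+\ga_4+\ga_5,\qquad\Gamma_2=Z-T_2+\ga_4,\\
Q=K_W,\qquad P=\eta_1\boxtimes\big(\Oh(2[0])\otimes\eta_2\big)\boxtimes\Oh_C.
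\end{gather*}
Then $K=Q+Z$. The degrees on the three factors of $W$, and the degrees on $X$, are as follows.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
Z&K&\Gamma_1&\Gamma_2&P&Q\\
\hline\hline
(2,2,4)&(2,2,12)&(-2,2,4)&(2,-2,4)&(0,2,0)&(0,0,8)\\
5&7&1&1&2&2
\end{array}\]

\begin{lemma}
The bundle $P$ admits a $G$-linearisation, and $\Gamma_1+\Gamma_2=Q$.
\end{lemma}

\begin{proof}
Since $G$ is abelian, an invariant line bundle is linearisable if and only if the lifts of elements of $G$ commute. Their commutators define an alternating form on $G$, which is additive in the bundle. For $\Oh(2[0])=\ell_i^*\Oh(1)$ this form is $x_i\wedge y$, because the maps $\ell\mapsto-\ell$ and $\ell\mapsto1/\ell$ lift to anticommuting matrices. The bundle $\eta_i$ is flat, with monodromy $1$ along $1$ and $-1$ along $\tau_i$. The commutator of $z\mapsto-z$ and $z\mapsto z+\lambda/2$ is translation by $\pm\lambda$, so the form of $\eta_i$ is $s_i\wedge y$. Thus the form of $P$ is $(s_1+x_2+s_2)\wedge y=0$.

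Put $t=\ell_1\ell_2\ell_3$. The function $(t-1)^2/t$ is invariant, and its divisor is $2Z$ minus the zeros and poles of $\ell_1,\ell_2,\ell_3$. The zeros and poles of $\ell_i$ form the divisor of the section $\ell_i\,\partial/\partial\ell_i$ of $T_i$, which has character $y$. Hence $2Z=T_1+T_2+T_3+y$, and so $\Gamma_1+\Gamma_2=T_3+\ga_1$.

On $C$, the invariant section $d\ell_3$ of $K_C+T_3$ has the same divisor as the product of the sections $d\ell_3/dz_3$ and $d\ell_3/dz_4$ of $T_3$. Thus $K_C=T_3+s_3+s_4$, and $K_W=T_3+\sum s_i=T_3+\ga_1$.
\end{proof}

\begin{lemma}\label{lem!inoue}
The bundles $\Gamma_1$, $\Gamma_2$ and $Q$ are acyclic on $X$. So are $P+mQ$ and $\Gamma_2+P+mQ$, for every $m\in\ZZ$ and every linearisation of $P$.
\end{lemma}

\begin{proof}
If $D$ is $P+mQ$ or $\Gamma_2+P+mQ$, then one of $D$ and $D-Z$ has the factor $\eta_1$ on $A_1$, and the other has the factor $\eta_2$ on $A_2$. Both are therefore acyclic on $W$.

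For $\Gamma_1$ and $\Gamma_2$, only the part of $H^*(Z,Z-T_i)$ on which $g_4$ acts by $-1$ is relevant. By \eqref{eqn!push}, this part of $H^*(W,Z-T_i)$ vanishes, because $\Oh_{\PP^1}(-1)$ is acyclic. The same part of $H^*(\Oh_C)$ has characters $s_3$ and $s_4$. The dual of $H^1(A_i,-T_i)$ is spanned by $d\ell_i$ and the products of $dz_i$ with vector fields on $\PP^1$. Hence, for $\{i,j\}=\{1,2\}$, the relevant characters of $H^*(W,-T_i)$ are
\[\{0,\ s_i+x_i,\ s_i+y,\ s_i+x_i+y\}+\{0,s_j\}+\{s_3,s_4\}.\]
For $i=1$ this set is $\ga_4+\{\ga_3,\ 0,\ \ga_1+\ga_3+\ga_5,\ \ga_5\}+\{0,\ga_2\}$, which does not contain $\ga_1+\ga_4+\ga_5$. For $i=2$ all of its elements involve $\ga_3$, so it does not contain $\ga_4$. By \eqref{eqn!koszul}, both $\Gamma_i$ are acyclic.

Finally, $\chi(Q)=0$ because $Q^2=0$ and $K\cdot Q=2$. We have $H^1(W,Q-Z)=0$, and $g_1$ acts by $-1$ on $H^0(W,Q)$. So $Q$ is not effective on $X$. By \eqref{eqn!push}, the sections of $\Oh_W(Z)$ are the functions $p/(t-1)$, where $p$ has degree at most one in each of $\ell_1,\ell_2,\ell_3$. Invariance under $g_1,g_2,g_3$ forces $p$ into the span of $1$ and $t$, and invariance under $g_5$ then makes the function constant. Since $H^1(\Oh_W)^G=0$, the bundle $K-Q=Z$ is not effective on $X$ either.
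\end{proof}

\subsection{The exceptional collection}

\begin{proof}[Proof of Theorem \ref{thm!main}(c)]
Put
\[\La_0=0,\quad\La_1=\Gamma_2,\quad\La_2=\Gamma_2+P,\quad\La_3=\Gamma_2+P+Q,\quad\La_4=K-\Gamma_1.\]
The steps $\La_b-\La_a$ are
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c||c|c|c|c}
&b=1&b=2&b=3&b=4\\
\hline\hline
a=0&\Gamma_2&\Gamma_2+P&\Gamma_2+P+Q&K-\Gamma_1\\
a=1&&P&P+Q&K-Q\\
a=2&&&Q&K-P-Q\\
a=3&&&&K-P-2Q
\end{array}\]
They are acyclic by Lemma \ref{lem!inoue} and Serre duality. These steps and their complements have positive degree, so $H^0(-D)=0$ for every step $D$. We now determine the arrows.

If $D$ has nonnegative degree on all three factors, then $D+Z$ is ample, so $H^1(W,-D)$ surjects onto $H^1(Z,-D)$. The former group vanishes if at least two of the degrees are positive, or if $D=P$. For $D=Q$, the element $g_1$ acts on it by $-1$. So $H^1(X,-D)=0$ for all entries of the table other than $\Gamma_2$ and $K-P-2Q$. The same holds for $D=K-\Gamma_2$, which has degrees $(0,4,8)$.

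Let $D=K-P-2Q$. Its factor on $A_2$ is $\eta_2$, so $H^1(Z,-D)\cong H^2(W,-D-Z)$. The bundle $-D-Z$ has degrees $(-4,-2,0)$ and is trivial on $C$. Hence this group is a tensor product of $H^0(\Oh_C)$ with cohomology from $A_1\times A_2$, and $g_4$ acts on it by a scalar. Replacing $P$ by $P+\ga_4$ if necessary, we arrange that the scalar is $-1$. Then $0\to1$ is the only possible arrow, and both parts of Proposition \ref{prop!criterion} apply.

To prove that $\eE$ is constant, it remains to compute $h^1(X,-\Gamma_2)$. The surface $Z$ is the preimage of $V=\{t=1\}\subset(\PP^1)^3$. The natural map from the tangent bundle of the second factor to the normal bundle of $V$ vanishes simply along the two lines where $\{\ell_1,\ell_3\}=\{0,\infty\}$, and nowhere else. Therefore $(Z-T_2)|_Z=\Oh_Z(B)$ equivariantly, where $B$ is the preimage of these lines. It consists of $16$ disjoint copies of $A_2$, permuted transitively by $G$ with stabiliser $\langle g_1\rangle$. The character $\ga_4$ occurs once in $H^0(\Oh_B)$. It does not occur in $H^0(\Oh_Z)$ or in $H^1(\Oh_Z)=H^1(\Oh_W)$, because $\ga_4\ne s_3,s_4$. Thus $h^1(X,-\Gamma_2)=1$ on every Inoue surface.
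\end{proof}

\section{An exceptional collection which is not rigid}\label{sec!vary}

Let $\lambda_1,\dots,\lambda_4$ be distinct complex numbers, and let $C$ be the smooth projective model of
\[y^3=\frac{x-\lambda_1}{x-\lambda_2},\qquad z^3=\frac{x-\lambda_3}{x-\lambda_4}.\]
It has genus $4$, and $G=(\ZZ/3)^2$ acts by multiplying $y$ and $z$ by cube roots of unity. Take a second such curve $C'$, and let $G$ act on its functions $y'$ and $z'$ as it does on $yz$ and $y/z$. The diagonal action on $C\times C'$ is free, and $X=(C\times C')/G$ has $p_g=q=0$ and $K^2=8$.

Let $R_i\subset C$ be the reduced fibre over $\lambda_i$, and let $F=3R_i$ be the class of a fibre. Invariant divisors carry natural linearisations, and
\begin{equation}\label{eqn!floor}
H^k\Big(C,\ \sum a_iR_i+dF\Big)^G=H^k\Big(\PP^1,\ \Oh\big(d+\sum\lfloor a_i/3\rfloor\big)\Big).
\end{equation}
The characters of $G$ are the linearised bundles $[m,n]=m(R_1-R_2)+n(R_3-R_4)$, where $m,n\in\{0,\pm1\}$. Put $\Theta=\sum R_i-F$, and define $\Theta'$ on $C'$ in the same way.

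Apply \eqref{eqn!floor} to all nine twists by characters. We find that $\Theta$ and $\Theta'$ are acyclic on $C$ and $C'$. We also find that $H^1(C',-\Theta')$ consists of the trivial character twice, and of each of the four characters $[\pm1,\pm1]$ once.

\begin{proof}[Proof of Theorem \ref{thm!vary}]
Let $D_2=R_2$ and $D_3=R_1+R_2+R_3-F$, and put
\[\La_0=0,\qquad\La_1=\Theta,\qquad\La_2=\Theta'-D_2,\qquad\La_3=\Theta'-D_3.\]
Since $D_2-D_3=\Theta+[1,1]$, every $\La_b-\La_a$ with $0\le a<b\le3$ has an acyclic factor. So the collection is exceptional. Each of these steps has positive degree on one of the curves, and its complement is ample. Thus Proposition \ref{prop!criterion}(1) applies, by Kodaira vanishing.

By \eqref{eqn!floor} and Serre duality,
\[V=\Ext^1(0,1)=H^1(C,-\Theta)^G=H^1(\PP^1,\Oh(-3))=H^0(\PP^1,\Oh(1))^\vee.\]
So the lines in $V$ are the points of $\PP^1=C/G$. For $0\ne v\in V$, consider multiplication by $v$:
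\[\mu_v\colon\Ext^1(1,2)\oplus\Ext^1(1,3)\to\Ext^2(0,2)\oplus\Ext^2(0,3).\]
By the K\"unneth formula, $\mu_v$ is the direct sum of the maps
\[H^0(C,D_b+\chi+\Theta)^G\to H^1(C,D_b+\chi)^G,\]
where $b=2,3$ and $\chi$ runs through the characters of $H^1(C',-\Theta')$. Formula \eqref{eqn!floor} shows that the target is zero except in the following four cases, where source and target are both $1$-dimensional.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c||c|c|c|c}
b&2&2&3&3\\
\hline
\chi&[-1,1]&[-1,-1]&[-1,1]&[1,1]\\
\hline
D_b+\chi+\Theta&2R_3&2R_4&R_1&R_2
\end{array}\]
Now $-\Theta=2\sum R_i-3F$. So for $m=1,2$, the inclusion $-\Theta\to-\Theta+mR_i$ induces the map $\Oh(-3)\to\Oh(-2)$ on invariant direct images which is multiplication by $x-\lambda_i$. The corresponding summand of $\mu_v$ vanishes exactly when $v$ represents the point $\lambda_i$. Hence the locus where $\mu_v$ is not surjective is $\{\lambda_1,\dots,\lambda_4\}$. This recovers the branch points from the $\Ext$-algebra.

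Finally, a fixed surface $X_0$ has only countably many exceptional objects up to isomorphism. Indeed, bounded complexes of vector bundles lie in countably many algebraic families, and in each family the locus of fibres isomorphic to a given object with $\Ext^1=0$ is open. A $\CC$-linear exact equivalence $\eE_X\cong\eE_{X_0}$ carries our collection to an exceptional collection on $X_0$ with the same $\Ext$-algebra. So it can exist for only countably many values of the cross-ratio of the $\lambda_i$.
\end{proof}

\end{document}
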